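\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\op}[1]{\mbox{\textit{#1\/}}}

\title{Small Choice Dictionaries from Sparse Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A choice dictionary stores a subset of $\{1,\ldots,n\}$, supports insertions, deletions and membership tests, and can report some element of the set. Hagerup proved that $n+1$ bits suffice for all of these operations, and for the initialization, to run in constant worst-case time. His proof uses the in-place chain technique, which maintains a matching between blocks of memory through a case analysis and must destroy matching edges that arise by accident. We give a self-contained proof that needs no matching. It applies the textbook sparse-set representation three times, and an update is essentially a sparse-set insertion or removal. The construction also yields short proofs of Hagerup's constant-time bounds for a constant number $c$ of colors, including the bound of $n\log_2 c+1$ bits when $c$ is a power of~2.

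\smallskip\noindent
\textbf{Keywords.} Data structures, space efficiency, choice dictionaries, sparse sets, constant-time initialization.
\end{abstract}

\section{Introduction}

An algorithm that is short of memory will often keep a set, such as the frontier of a graph search, as a bit vector. No representation of arbitrary subsets is smaller, but a bit vector is slow to clear and slow to search. The following data type, due to Hagerup and Kammer~\cite{HagK16}, captures what such an algorithm needs.

\begin{definition}
A \emph{choice dictionary} is initialized with a positive integer $n$, its \emph{universe size}. It then represents a set $S\subseteq\{1,\ldots,n\}$, at first empty. For $1\le\ell\le n$, the operations $\op{insert}(\ell)$, $\op{delete}(\ell)$ and $\op{contains}(\ell)$ add $\ell$ to $S$, remove $\ell$ from $S$ and test whether $\ell\in S$. The operation \op{choice} returns some element of $S$, or 0 if there is none.
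\end{definition}

We adopt the terminology and the model of Hagerup~\cite{Hag18}. A dictionary is \emph{atomic} if each operation, initialization included, takes constant worst-case time. It is \emph{externally sized} if $n$ is supplied from outside. The machine is a word RAM with $w\ge\log_2 n$ bits per word. It has constant-time addition, subtraction, multiplication, division, shifts and bitwise Boolean operations, which extend in the usual way to $O(w)$-bit integers, and it knows an integer of size $\Theta(\sqrt w)$. Before the initialization, memory holds arbitrary values. Space is measured between operations, and an operation may use $O(w)$ bits of local variables while it runs.

Hagerup and Kammer~\cite{HagK16} obtained atomic choice dictionaries with $n+O(n/w^t+\log n)$ bits for every fixed~$t$. The main theorem of Hagerup~\cite[Theorem~2.1]{Hag18}, first reported in~\cite{Hag17}, lowers this to $n+1$ bits for an externally sized dictionary. As noted there, the extra bit is necessary if $w=o(n)$: with $n$ bits every set has a unique encoding, so the initialization must write $\Omega(n/w)$ words.

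Hagerup's proof extends the \emph{in-place chain technique} of Katoh and Goto~\cite{KatG17}, which also underlies the later structures of~\cite{Hag18b,Hag19,KamS18}. A barrier divides the blocks of the bit vector, and the nonzero blocks on one side are matched to the zero blocks on the other. This causes two complications. First, the format of a block depends on both its contents and its side, and an update changes the contents of one block and the side of another. Repairing the matching therefore leads to many configurations, which fill four figures in~\cite{Hag18}. Second, stored data and uninitialized memory can together look like a matching edge, and such edges must be detected and destroyed. The shorter account in~\cite{Hag18b} retains the matching and its cases, and it provides neither constant-time initialization nor a one-bit redundancy.

Section~\ref{sec:uncolored} proves the same theorem without either complication. In outline, if there are $\mu$ zero blocks, we list them, in any order, in the first $\mu$ blocks. The data displaced by the $i$th list entry go to the zero block named by that entry, together with the back pointer~$i$. This is the familiar \emph{sparse set} of \cite[Exercise~2.12]{AhoHU74} and~\cite{BriT93}, laid over the data. A sparse set tolerates arbitrary back pointers at nonmembers, so the data in the other blocks can never mislead it. The first $\mu$ blocks have room for two more sparse sets, which provide \op{choice} and the initialization. The price is a larger constant block size.

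In a \emph{$c$-color} choice dictionary each element of $\{1,\ldots,n\}$ has a color in $\{0,\ldots,c-1\}$, initially~0. The operations \op{color} and \op{setcolor} read and change the color of an element, and $\op{choice}(j)$ returns an element of color $j$, or 0 if there is none. Sections \ref{sec:power} and~\ref{sec:general}, which are not needed for the main theorem, recover the constant-time bounds of \cite[Theorems 3.5 and~4.4]{Hag18} for constant~$c$. One permutation of a constant-size set replaces the base-change and compaction algorithms used there. We do not treat nonconstant $c$, the slower table-free dictionary for general $c$, or iteration and its application to breadth-first search.

Several ingredients are borrowed. The moving barrier and the use of zero blocks to hold displaced data come from~\cite{KatG17}. Auxiliary structures are kept on one side of the barrier in~\cite{KamS18x}, and analogues of our set $Q$ appear in~\cite{Hag18,Hag18b}. Hiding counters at the cost of one bit is from~\cite{HagK17,KatG17}, and gaining space from a missing color is from~\cite{HagK16}. What appears to be new is the storage scheme of Subsection~\ref{subsec:scheme}, which displaces data according to position alone and so dispenses with the matching.

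\section{An Uncolored Choice Dictionary}
\label{sec:uncolored}

\begin{theorem}[Hagerup~\cite{Hag18}]
\label{thm:main}
For universe size $n$, an externally sized atomic choice dictionary can be realized in $n+1$ bits.
\end{theorem}

\subsection{A Reduction to Blocks}

Searching within a word is a standard primitive~\cite{FreW93}, which \cite{Hag18} uses as well. We include a proof only for completeness and claim no novelty for it.

\begin{lemma}
\label{lem:bit}
The position of a \texttt{1} in a nonzero string of $O(w)$ bits can be found in constant time.
\end{lemma}

\begin{proof}
Pick a nonzero word $x$ of the string and isolate its lowest \texttt{1} as $2^i=x\mathbin{\textsc{and}}(2^w-x)$. Take an integer $s=\Theta(\sqrt w)$ with $s\ge2$ and $s^2\ge w$, let $M=2^s-1$, and write $i=qs+r$ with $0\le q,r<s$. Compute $2^r=2^i\bmod M$, $2^{qs}=2^i/2^r$ and
\[
\textstyle 2^{rs}=\bigl(2^r\sum_{j=0}^{s-1}2^{j(s-1)}\bigr)\mathbin{\textsc{and}}\sum_{j=0}^{s-1}2^{js}.
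\]
The last identity holds because $s$ divides $r+j(s-1)$ only for $j=r$, and each geometric sum costs one division. For $t\in\{q,r\}$ we have $2^{ts}\bmod M^2=(1+M)^t\bmod M^2=1+tM$, which reveals~$t$.
\end{proof}

A \emph{block} is a string of 17 words. The theorem reduces to the following lemma.

\begin{lemma}
\label{lem:main}
For externally given $N<2^w$, a sequence $(a_1,\ldots,a_N)$ of blocks can be maintained in $17N$ words and one bit with constant time for each of these operations: initializing all blocks to zero; $\op{read}(k)$, which returns $a_k$; $\op{write}(k,a)$, which replaces $a_k$ by $a$; and \op{nonzero}, which returns a $k$ with $a_k\ne0$, or $0$ if there is none.
\end{lemma}

Indeed, cut the bit vector of $S$ into $N=\lfloor n/(17w)\rfloor$ blocks, maintained with Lemma~\ref{lem:main}, and a remainder of $O(w)$ bits, which is stored as it is and cleared by the initialization. This takes $n+1$ bits. Each of \op{insert}, \op{delete} and \op{contains} concerns one bit of one block or of the remainder. For \op{choice}, apply Lemma~\ref{lem:bit} to the remainder if it is nonzero, and otherwise to the block found by \op{nonzero}. If there is no such block either, return~0. The rest of the section proves Lemma~\ref{lem:main}.

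\subsection{Sparse Sets}

A \emph{sparse set}~\cite{AhoHU74,BriT93} represents $X\subseteq\{1,\ldots,N\}$ by its size $s$ and two arrays $L$ and $P$. The entries $L[1],\ldots,L[s]$ list the elements of $X$, and $P[L[i]]=i$ for $1\le i\le s$. All other entries of $L$ and $P$ are \emph{idle} and may hold anything. Whatever they hold,
\[
k\in X\quad\Longleftrightarrow\quad 1\le P[k]\le s\ \text{ and }\ L[P[k]]=k .
\]
Setting $s:=0$ empties $X$, and $L[1]\in X$ if $s>0$. A new element is appended to the list, and a removed element is overwritten by the last one:
\begin{tabbing}
\qquad\=\hspace{3.2cm}\=\kill
\>add $k\notin X$:\>$P[k]:=s+1$;\quad $s:=s+1$;\quad $L[s]:=k$;\\
\>remove $k\in X$:\>$\ell:=L[s]$;\quad $L[P[k]]:=\ell$;\quad $s:=s-1$;\quad $P[\ell]:=P[k]$;
\end{tabbing}
Adding a member or removing a nonmember does nothing. Note that if $X\cup\{k\}\subseteq\{1,\ldots,\mu\}$, then all entries with indices above $\mu$ are idle, and no operation on $k$ accesses them.

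\subsection{The Storage Scheme}
\label{subsec:scheme}

Write $a_k=(x_k,y_k)$, where the \emph{head} $x_k$ has 8 words and the \emph{body} $y_k$ has 9. Define
\[
Z=\{k\mid y_k=0\},\qquad \mu=|Z|,\qquad Q=\{i\le\mu\mid a_i\ne0\}.
\]
The memory consists of $N$ \emph{cells}. Cell $k$ has a part $H[k]$ of 8 words and a part $B[k]$ of 9 words, subdivided as follows:
\[
H[k]=(L[k],\,L_Q[k],\,P_Q[k],\,\text{five \emph{spare} words}),\qquad B[k]=(P[k],\,G[k]).
\]
Here $G[k]$ has 8 words, enough for a head, and the other named fields are single words. We maintain four invariants.
\begin{enumerate}
\item[(1)] The arrays $L$ and $P$ represent $Z$ as a sparse set.
\item[(2)] If $k\notin Z$, the body $y_k$ is stored in $B[k]$.
\item[(3)] The head $x_i$ is stored in the location $\op{home}(i)$, which is $G[L[i]]$ if $i\le\mu$ and $H[i]$ if $i>\mu$.
\item[(4)] The arrays $L_Q$ and $P_Q$ represent $Q$ as a sparse set.
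\end{enumerate}
No word is claimed twice. The nonidle entries of $L$, $L_Q$ and $P_Q$ lie in $H[1],\ldots,H[\mu]$, which hold no heads. The nonidle entries of $P$ and the $\mu$ displaced heads lie in the parts $B[k]$ with $k\in Z$, one of each per part, and these hold no bodies. Until Subsection~\ref{subsec:bit}, the sizes of sparse sets are kept in separate variables.

\subsection{The Queries}

\begin{tabbing}
\qquad\=\hspace{2cm}\=\kill
\>$\op{read}(k)$:\>\textbf{if} $k\in Z$ \textbf{then return} $(\op{home}(k),0)$ \textbf{else return} $(\op{home}(k),B[k])$;\\[4pt]
\>\op{nonzero}:\>\textbf{if} $Q\ne\emptyset$ \textbf{then return} $L_Q[1]$;\\
\>\>\textbf{if} $\mu<N$ \textbf{then return} $\mu+1$ \textbf{else return} 0;
\end{tabbing}
The procedure \op{read} is correct by (1)--(3). As for \op{nonzero}, if $Q=\emptyset$, then $a_1=\cdots=a_\mu=0$. These blocks account for all $\mu$ elements of $Z$, so every later block is nonzero.

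\subsection{The Update}

Lines 2 and 5 below are the sparse-set operations ``add'' and ``remove'' on $Z$, extended to carry the displaced heads along.

\begin{tabbing}
\qquad\=\qquad\=\qquad\=\kill
\>$\op{write}(k,(x,y))$:\\
\>1\>\textbf{if} $k\notin Z$ and $y=0$ \textbf{then}\\
\>2\>\>$B[k]:=(\mu+1,H[\mu+1])$;\quad $\mu:=\mu+1$;\quad $L[\mu]:=k$;\\
\>3\>\textbf{else if} $k\in Z$ and $y\ne0$ \textbf{then}\\
\>4\>\>remove $\mu$ from $Q$;\\
\>5\>\>$\ell:=L[\mu]$;\quad $L[P[k]]:=\ell$;\quad $\mu:=\mu-1$;\quad $H[\mu+1]:=G[\ell]$;\quad $B[\ell]:=B[k]$;\\
\>6\>$\op{home}(k):=x$;\quad \textbf{if} $y\ne0$ \textbf{then} $B[k]:=y$;\\
\>7\>\textbf{for} $i\in\{k,\mu\}$ with $1\le i\le\mu$ \textbf{do}\\
\>8\>\>\textbf{if} $\op{read}(i)\ne0$ \textbf{then} add $i$ to $Q$ \textbf{else} remove $i$ from $Q$;
\end{tabbing}

To verify the invariants, let $m$ be the value of $\mu$ before the call.

Line~2 is reached only if $k\notin Z$, so $m<N$. It adds $k$ to $Z$ and overwrites the obsolete body of~$a_k$. The only home that changes is that of $x_{m+1}$, from $H[m+1]$ to $G[k]$, and the first assignment moves $x_{m+1}$ there.

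Line~5 removes $k$ from $Z$ by putting $\ell$ in position $i=P[k]$ of the list. The home of $x_m$ changes from $G[\ell]$ to $H[m]$ and, if $i<m$, that of $x_i$ changes from $G[k]$ to $G[\ell]$. No other home changes, and the last two assignments make exactly these moves. (If $i=m$, then $\ell=k$ and the last assignment has no effect.) By line~4, $H[m]$ holds only idle entries when it is overwritten.

Thus, when line~6 is reached, $L$ and $P$ represent the new set $Z$ and every head is at its home. Line~6 stores the new block, after which (1)--(3) hold. Lines 7--8 restore (4): only $a_k$ has changed, only the new $\mu$ can have entered $\{1,\ldots,\mu\}$, and an index that left this range was removed from $Q$ in line~4.

\subsection{The Initialization}

To \emph{prepare} cell $i$ is to execute $L[i]:=i$ and $B[i]:=(i,0)$. Setting $\mu:=N$, emptying $Q$ and preparing every cell would establish (1)--(4) for the zero sequence. To get constant time, we postpone the preparation of each cell until it is first accessed, as in \cite[Exercise~2.12]{AhoHU74}.

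The procedures above never access the spare words of a cell $i$ while $i\le\mu$. Two spare words per cell can therefore hold a third sparse set $T\subseteq\{1,\ldots,\mu\}$. Call cell $i$ \emph{fresh} if $i\le\mu$ and $i\notin T$. The initialization now just sets $\mu:=N$ and empties $Q$ and $T$, which makes every cell fresh. The procedures obey two additional rules, which the operations on $T$ themselves do not trigger.
\begin{enumerate}
\item[(a)] Before accessing any part of a fresh cell $i$, prepare it and add $i$ to $T$.
\item[(b)] Just after increasing $\mu$, add $\mu$ to $T$. Just before decreasing $\mu$, remove $\mu$ from $T$.
\end{enumerate}
Rule~(b) preserves $T\subseteq\{1,\ldots,\mu\}$. It also leaves the set of fresh cells unchanged, because line~5 accesses cell $\mu$ before it decreases~$\mu$. Hence each cell is prepared just before its first access and never again. The procedures thus behave as if all cells had been prepared at the start, at a constant extra cost per access.

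\subsection{The Extra Bit}
\label{subsec:bit}

It remains to store the sizes $\mu$, $|Q|$ and $|T|$ between operations. One extra bit records whether $\mu=0$. If so, all three sizes are zero. If not, they are kept in the three remaining spare words of cell~1, which nothing else uses. An operation holds the sizes in local variables while it runs and saves them in this form when it ends.

The structure now occupies $17N$ words and one bit, and each operation performs a constant number of word operations. This proves Lemma~\ref{lem:main} and Theorem~\ref{thm:main}.\qed

\section{Power-of-2-Colored Choice Dictionaries}
\label{sec:power}

\begin{theorem}[\cite{Hag18}]
\label{thm:power}
For every constant $c=2^f\ge2$, an externally sized atomic $c$-color choice dictionary with universe size $n$ can be realized in $nf+1$ bits.
\end{theorem}

Section~\ref{sec:uncolored} used two facts about the property of being nonzero: it can be tested in constant time, and every block with a nonzero body has it. We first generalize accordingly. Let $c\ge2$ be any constant and put $h=3c+5$. A block now has a constant number $d\ge2h+1$ of words. The first $h$ form its head and the last $h+1$ its body.

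\begin{lemma}
\label{lem:colors}
Suppose that every block determines, in constant time, a set of colors said to \emph{occur} in it. Suppose also that exactly the color $0$ occurs in the zero block, and that all $c$ colors occur in every block with a nonzero body. Then Lemma~\ref{lem:main} holds with $dN$ words in place of $17N$ and with \op{nonzero} replaced by $\op{find}(j)$, which returns the index of a block in which $j$ occurs, or $0$ if there is none.
\end{lemma}

\begin{proof}
Replace $Q$ by the $c$ sparse sets $Q_j=\{i\le\mu\mid j\text{ occurs in }a_i\}$, each updated as in lines 4, 7 and~8. The $h$ words of $H[i]$ accommodate $L[i]$, two entries for each of $Q_0,\ldots,Q_{c-1},T$, and the $c+2$ sizes. The words between head and body stay in their own cell and are cleared when it is prepared. Since $Q_0$ is initially $\{1,\ldots,N\}$, its size starts at $N$, and preparing cell $i$ also sets both entries of $Q_0$ in that cell to~$i$.

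If $Q_j=\emptyset$, the first $\mu$ blocks have zero bodies. Then all later blocks have nonzero bodies and contain~$j$. So $\op{find}(j)$ is \op{nonzero} with $Q_j$ in place of~$Q$.
\end{proof}

To apply the lemma, we recode the colors. Let $\Sigma=\{0,\ldots,c-1\}$ and fix a constant $g\ge2h+1$ so large that $c(c-1)^g\le c^{g-h-1}$. The left-hand side bounds the number of tuples in $\Sigma^g$ that miss a color, and the right-hand side counts the tuples that end in $h+1$ zeros. The zero tuple is of both kinds. Hence there is a permutation $\varphi$ of $\Sigma^g$ that fixes the zero tuple and satisfies
\begin{equation}
\tau\text{ misses a color}\quad\Longrightarrow\quad\varphi(\tau)\text{ ends in $h+1$ zeros}.\tag{$*$}
\end{equation}
It has constant size and is part of the program.

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Divide the $n$ colors into groups of $w$ tuples from $\Sigma^g$, with $O(w)$ colors left over. We use the standard bit-sliced layout: a group $(\tau_1,\ldots,\tau_w)$ becomes the bit matrix with $d=gf$ rows whose $i$th column is $\varphi(\tau_i)$ in binary. The rows are the words of a block. The zero block represents a group with only the color~0. If the body of a block is nonzero, then by $(*)$ one of its tuples contains all colors.

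Whether a column encodes a tuple that contains $j$ is a fixed Boolean function of $d$ bits. Evaluating a formula for it with bitwise operations on the rows yields, in constant time, a word that marks all such columns. In particular, we can test whether $j$ occurs in a block, and Lemma~\ref{lem:colors} applies. For $\op{choice}(j)$, obtain a block from $\op{find}(j)$, locate a marked column with Lemma~\ref{lem:bit}, and decode it with $\varphi^{-1}$. The operations \op{color} and \op{setcolor} decode or rewrite a single column of $d=O(1)$ bits.

The leftover colors are stored without recoding as $f$ bit vectors of length $O(w)$, one per binary digit. These are cleared by the initialization and searched by bitwise operations in the same way. Every color takes $f$ bits, so the total is $nf+1$.
\end{proof}

\section{General Colored Choice Dictionaries}
\label{sec:general}

For other values of $c$ we run the same construction on a $c$-ary memory. Like~\cite{Hag18}, we simulate that memory with the array of Dodis, P\u{a}tra\c{s}cu and Thorup~\cite{DodPT10}, in the version with constant-time initialization.

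\begin{lemma}[{\cite[Theorem~6.5]{HagK16}}]
\label{lem:array}
Given integers $M\ge1$ and $C\ge2$ of $O(w)$ bits, an array of $M$ elements of $\{0,\ldots,C-1\}$, with arbitrary initial values, can be set up in constant time and maintained in $M\log_2C+O((\log M)^2+1)$ bits with constant-time reading and writing of elements.
\end{lemma}

\begin{theorem}[\cite{Hag18}]
For all constants $c\ge2$ and $\epsilon>0$, an externally sized atomic $c$-color choice dictionary with universe size $n$ can be realized in $n\log_2c+O((\log n)^2+1)$ bits, given tables of $O(n^\epsilon)$ bits that depend only on $n$, $c$ and $\epsilon$ and can be computed in $O(n^\epsilon)$ time.
\end{theorem}

\begin{proof}
Fix an integer $t\ge(2g\log_2c)/\epsilon$ and let $r=\lceil\log_2(n+1)/t\rceil$ and $m=tr$. A group now consists of $m$ tuples. Their images under $\varphi$ are the columns of a $g\times m$ matrix over $\Sigma$, and each row is read as a base-$c$ integer below $C=c^m>n$. The proof of Lemma~\ref{lem:colors} requires of a word only that it can hold the integers $0,\ldots,N$ and be read and written in constant time. We may therefore take the rows as the words of a block, with $d=g$ and $N=\lfloor n/(gm)\rfloor$, and keep the $gN$ words in the array of Lemma~\ref{lem:array}. The $O(m)$ leftover colors are stored in binary as before. This gives the space bound.

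A table of $c^0,\ldots,c^m$ lets us read and write any digit, and hence any column, in constant time. It also lets us cut a matrix into $t$ pieces of $r$ columns. A second table gives, for each of the $c^{gr}=O(n^{\epsilon/2})$ possible pieces and each color, a position of that color in the decoded piece, if there is one. Thus $t$ lookups decide whether a color occurs in a block and locate it. By $(*)$, Lemma~\ref{lem:colors} applies, and the operations proceed as in the proof of Theorem~\ref{thm:power}.
\end{proof}

\end{document}
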